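# Fundamental circle complexes by Gram–Schmidt

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bobenko and Schief proved that fundamental circle complexes are governed by the real symmetric M-system, and hence by the discrete CKP equation. We give a short proof from the definitions. The planarity condition allows one to normalise the edge vectors, and the M-system then follows from Gram–Schmidt orthogonalisation in the plane. We also prove their theorem on correlated circles by a commutator argument, and show that every nondegenerate fundamental cube is a parallelepiped in a suitable chart.

## 1. Statements and previous work

### Definitions

Represent the oriented circle with centre $(x,y)$ and signed radius $r$ by the symmetric matrix
$$S=\begin{pmatrix} r+x&y\\ y&r-x\end{pmatrix}.$$
Two circles $S,S'$ *touch* (are in oriented contact) if and only if $\det(S-S')=0$. Equivalently, the lines $\ell(S)$ and $\ell(S')$ of $\mathbb{RP}^3$ meet, where
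$$\ell(S)=\{(u,Su):u\in\mathbb R^2\}.$$
These lines belong to the linear complex $\mathcal L$ of all lines isotropic for
$$\omega\big((u,w),(u',w')\big)=u\cdot w'-w\cdot u'.$$
This is Lie's classical identification of oriented circles with the lines of $\mathcal L$. The lines $\ell(S)$ are the members of $\mathcal L$ skew to $\{u=0\}$. A generic symplectic map moves any countable subset of $\mathcal L$ into this chart, so working in it loses nothing.

For functions on $\mathbb Z^3$, subscripts denote shifts: $S_i(n)=S(n+e_i)$. The indices $i,j,k$ lie in $\{1,2,3\}$.

A *circle complex* is a map $S:\mathbb Z^3\to\mathrm{Sym}_2(\mathbb R)$ in which neighbouring circles are distinct and touch. Write $\ell=\ell(S)$ and $p^i=\ell\cap\ell_i$. The complex is:

- *fundamental* if $p^k,p^k_i,p^k_j,p^k_{ij}$ are coplanar whenever $i,j,k$ are distinct;
- *nondegenerate* if diagonally opposite circles of an elementary square never touch.

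The *M-system* for a $5\times5$ matrix function $M$ on $\mathbb Z^3$, with $M^{ii}\ne0$, is
$$M^{ab}_i=M^{ab}-\frac{M^{ai}M^{ib}}{M^{ii}},\qquad i\notin\{a,b\}.$$
We write $M[A]$ for the principal submatrix with index set $A$.

### The results

The main theorem and its corollary are Theorems 4.2 and 4.3 of [2].

**Theorem 1.** *A nondegenerate circle complex $S$ is fundamental if and only if $S=M[\{4,5\}]$ for a real symmetric solution $M$ of the M-system.*

Nondegeneracy is the genericity assumption used implicitly in [2], and the "if" part holds without it. Both points are checked at the end of Section 2.

**Corollary 2.** *For such an $M$ there is a nowhere zero function $\tau$ with $\tau_i=M^{ii}\tau$. Put*
$$\tau_4=M^{44}\tau,\qquad \tau_5=M^{55}\tau,\qquad \tau_{45}=\tau\det S.$$
*Each of $\tau,\tau_4,\tau_5,\tau_{45}$ solves the discrete CKP equation*
$$(\tau\tau_{123}+\tau_1\tau_{23}-\tau_2\tau_{13}-\tau_3\tau_{12})^2=4(\tau_{12}\tau_{13}-\tau_1\tau_{123})(\tau_2\tau_3-\tau\tau_{23}).\tag{1}$$
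*They are Bäcklund-related: if $4$ and $5$ are read as shifts, then (1) holds on every elementary 3-cube of $\mathbb Z^3\times\{0,1\}^2$. The Lie coordinates of the circles are*
$$[1:\det S:M^{44}:M^{55}:M^{45}]=\big[\tau:\tau_{45}:\tau_4:\tau_5:\pm\sqrt{\tau_4\tau_5-\tau\tau_{45}}\,\big].$$

### Previous work

The proof of Theorem 1 in [2] rests on the correspondence between general fundamental line complexes and the nonsymmetric M-system, which is the main result of [1]. One direction of that correspondence uses Plücker coordinates and a series of Jacobi-type identities for minors [1, §§3.1, 4.1]. The other needs a separate argument [1, §4.2]. A gauge transformation is then constructed in [2] to make $M$ symmetric. I know of no simpler published proof.

Affolter [3, §8.4] relates these complexes to the CKP equation in a different way, through triple crossing diagrams and cluster variables. Equation (1) is due to Kashaev [4]; see also Schief [5]. Its role as a relation among principal minors is studied in [6].

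### What is new

The statements above are those of Bobenko and Schief. The contributions here are:

1. A direct proof of Theorem 1. It uses nothing from [1], no Plücker coordinates and no identities between minors. The unknown entries of $M$ are given by the visibly symmetric formula
$$M^{ij}=(v^i)^T(S-S_{ij})^{-1}v^j,$$
where $v^i$ spans the image of $S-S_i$.
2. A computation-free proof of the geometric companion result [2, Theorem 4.5], in Section 4.
3. A normal form for fundamental cubes, in Section 5, which I have not found in the literature. It gives the characterisation by correlated circles [2, Corollary 4.8].

Section 2 alone is the complete proof of the main theorem. The Möbius, Laguerre and hyperbolic specialisations in [2] are not treated.

## 2. Proof of Theorem 1

For symmetric $M$, put $S=M[\{4,5\}]$ and $v^i=(M^{4i},M^{5i})^T$. In blocks, the M-system reads
$$S-S_i=\frac{v^i(v^i)^T}{M^{ii}},\tag{a}$$
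$$v^j_i=v^j-\frac{M^{ij}}{M^{ii}}\,v^i\qquad(j\ne i),\tag{b}$$
$$M^{jk}_i=M^{jk}-\frac{M^{ij}M^{ik}}{M^{ii}}\qquad(j,k\ne i).\tag{c}$$

Let $S$ be any nondegenerate circle complex. Each $S-S_i$ is symmetric of rank one, so it can be written in the form (a). The vector $v^i$ may be rescaled freely at each lattice point, and its scale determines $M^{ii}$. On both $\ell$ and $\ell_i$, the point $p^i$ has the equation $v^i\cdot u=0$.

The lines $\ell,\ell_i,\ell_{ij},\ell_j$ form a quadrilateral, and *its four corners give a basis of $\mathbb R^4$*. Indeed, $\mathbb R^4=\ell\oplus\ell_{ij}$, and the two corners on each summand are distinct because $\ell_i$ and $\ell_j$ are skew.

**Lemma.** *$S$ is fundamental if and only if the vectors $v^k$ can be scaled so that*
$$v^k_i-v^k\in\mathbb R\,v^i\qquad\text{for all } i\ne k.\tag{2}$$

*Proof.* Fix $k$, and regard $v^k$ as the linear form $(u,Su)\mapsto v^k\cdot u$ on $\ell$. Its zero is $p^k$. Condition (2) says that the forms on $\ell$ and $\ell_i$ agree on their intersection $p^i$.

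Neither form vanishes there, since $p^i,p^k,p^k_i$ are distinct corners of a quadrilateral. So (2) determines the scale of either form from that of the other. Hence (2) can be solved on a lattice plane $n_k=\text{const}$ if and only if it can be solved around each elementary square of that plane.

Consider such a square $\ell,\ell_i,\ell_{ij},\ell_j$. Since the corners give a basis, four forms that agree at the corners are the restrictions of one form on $\mathbb R^4$. Their zeros $p^k,p^k_i,p^k_{ij},p^k_j$ are then coplanar.

Conversely, if these four points lie in a plane $f=0$, restrict $f$ to the four sides. No restriction is zero. For if $f$ vanished on one side, it would vanish at two distinct points of the next, hence on that side, and so on all four. So the restrictions solve (2). ∎

If $S$ comes from a symmetric solution of the M-system, then (b) gives (2), so $S$ is fundamental.

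Conversely, let $S$ be fundamental, and choose $v^i$ and $M^{ii}$ satisfying (a) and (2). We must define $M^{ij}$ for $i\neq j$ and prove (b) and (c).

**Squares.** Fix $i\ne j$ and consider the symmetric bilinear form
$$g(x,y)=x^T(S-S_{ij})^{-1}y$$
on $\mathbb R^2$. Adding (a) along the path $S,S_i,S_{ij}$ gives
$$S-S_{ij}=PD^{-1}P^T,\qquad P=(v^i\ \ v^j_i),\quad D=\operatorname{diag}(M^{ii},M^{jj}_i).$$
So $P$ is invertible and $P^T(S-S_{ij})^{-1}P=D$. The same applies to the path $S,S_j,S_{ij}$. Thus:

- $v^i,v^j_i$ are $g$-orthogonal, with squares $M^{ii},M^{jj}_i$;
- $v^j,v^i_j$ are $g$-orthogonal, with squares $M^{jj},M^{ii}_j$.

Define
$$M^{ij}=M^{ji}=g(v^i,v^j).$$
By (2), $v^j_i$ differs from $v^j$ by a multiple of $v^i$, and it is orthogonal to $v^i$. It is therefore given by the Gram–Schmidt formula, which is (b). Its square is
$$M^{jj}_i=g(v^j_i,v^j)=M^{jj}-\frac{(M^{ij})^2}{M^{ii}},$$
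which is (c) for $j=k$.

**Cubes.** Let $k$ be the third index. Computing $v^k-v^k_{ij}$ by (b) along the same two paths gives
$$\frac{M^{ik}}{M^{ii}}\,v^i+\frac{M^{jk}_i}{M^{jj}_i}\,v^j_i=\frac{M^{jk}}{M^{jj}}\,v^j+\frac{M^{ik}_j}{M^{ii}_j}\,v^i_j .$$
Apply $g(\,\cdot\,,v^j)$, with the same $g$ as before:
$$\frac{M^{ik}M^{ij}}{M^{ii}}+M^{jk}_i=M^{jk}.$$
This is (c) for $j\ne k$. Theorem 1 is proved. ∎

### Remarks on the hypotheses

**Genericity.** For a solution of (a)–(c), put $\delta=\det(v^i\ \ v^j)$. Then
$$\det(S_i-S_j)=-\frac{\delta^2}{M^{ii}M^{jj}},\qquad \det(S-S_{ij})=\frac{\delta^2}{M^{ii}M^{jj}_i}.$$
So nondegeneracy means exactly that $v^i$ and $v^j$ are independent. The proof in [2] needs this when it compares the coefficients of these vectors, called $\mathcal W^l,\mathcal W^m$ there.

**Degenerate solutions.** Every symmetric solution gives a fundamental complex as soon as the points $p^k$ are defined, that is, when all $v^k\ne0$. To see this, fix a lattice point and choose a nonzero $(\lambda,c)\in\mathbb R\times\mathbb R^2$ with
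$$c\cdot v^i=\lambda M^{ik},\qquad c\cdot v^j=\lambda M^{jk}.$$
By (b) and (c), also $c\cdot v^j_i=\lambda M^{jk}_i$. By (a) and (b), the nonzero form
$$f(u,w)=\lambda\,v^k\cdot u+c\cdot(w-Su)$$
restricts on $\ell,\ell_i,\ell_j,\ell_{ij}$ to $\lambda v^k,\lambda v^k_i,\lambda v^k_j,\lambda v^k_{ij}$. So it vanishes at $p^k,p^k_i,p^k_j,p^k_{ij}$.

**Scope.** The proof works unchanged over $\mathbb C$ and on $\mathbb Z^N$. A description of the planarity property as a consistency condition, in the same spirit as the Lemma, appears in [7, Corollary 19].

## 3. Proof of Corollary 2

This is the standard argument with principal minors (compare [2, 6]), given in full.

For $i\notin A$, the M-system says that $M_i[A]$ is the Schur complement of $M^{ii}$ in $M[A\cup\{i\}]$. Hence
$$\det M[A\cup\{i\}]=M^{ii}\det M_i[A].\tag{3}$$
In particular $M^{ii}M^{jj}_i$ is symmetric in $i$ and $j$, so $\tau$ exists. The formula
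$$\tau_A=\tau\det M[A]$$
holds by definition for $A\subset\{4,5\}$. By (3) and induction, it holds for all $A\subset\{1,\dots,5\}$.

Take an elementary 3-cube of $\mathbb Z^3\times\{0,1\}^2$, with set of directions $T$. Its eight values are $\tau\det M[K\cup I]$ for $I\subset T$, where $K\subset\{4,5\}\setminus T$ is fixed. Equation (1) is homogeneous, so the claim is a polynomial identity in the entries of a symmetric matrix. We may therefore assume that $\det M[K]\ne0$.

After division by $\tau\det M[K]$, the eight values are the principal minors of the Schur complement of $M[K]$ in $M[K\cup T]$. This is a symmetric matrix
$$\begin{pmatrix}a&z&y\\ z&b&x\\ y&x&c\end{pmatrix}.$$
For its principal minors, the three brackets in (1) are, in order,
$$-2x(ax-yz),\qquad (ax-yz)^2,\qquad x^2 .$$
So (1) holds. Finally, $\tau_4\tau_5-\tau\tau_{45}=(\tau M^{45})^2$ gives the Lie coordinates. ∎

## 4. The correlation of a hexagon

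A hexagon $x_1,\dots,x_6$ in $\mathbb{RP}^3$ is *in general position* if any four consecutive vertices span the space and the identity is the only projective transformation fixing all six vertices. This holds, for example, if no four vertices are coplanar.

It is classical that such a hexagon has a unique correlation $\kappa$ exchanging opposite sides (see [1, §5]). For completeness, here is a proof.

Two such correlations differ by a projective transformation fixing the vertices, which gives uniqueness. For existence, impose $B(x_a,x_b)=0$ for the nine diagonals $x_ax_b$. The space of symmetric forms on $\mathbb R^4$ has dimension ten, so there is a solution $B\ne0$. If $B(x_a,\cdot)=0$, then $B(x_{a+1},\cdot)$ vanishes at four consecutive vertices, and going round the hexagon gives $B=0$. Thus $B(x_a,\cdot)$ is an equation of the plane $x_{a+2}x_{a+3}x_{a+4}$. A point common to these six planes would lie on every side, which is impossible. So $B$ is nondegenerate, and its polarity exchanges opposite sides.

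**Theorem 3** ([2, Theorem 4.5]). *If the sides of a hexagon in general position lie in $\mathcal L$, then $\kappa(\mathcal L)=\mathcal L$. In particular, $\kappa$ maps the circles touching three alternate circles of the hexagon bijectively to the circles touching the other three.*

As in [2], the linear complex is nonsingular. All such complexes are projectively equivalent to $\mathcal L$.

*Proof.* Let $\nu$ be the null polarity $W\mapsto W^{\perp}$ defined by $\omega$. It is an involution whose fixed lines are exactly those of $\mathcal L$. The projective transformation $\kappa^{-1}\nu\kappa\nu$ fixes every side of the hexagon, hence every vertex, so it is the identity. Thus $\kappa$ commutes with $\nu$ and permutes its fixed lines. The last assertion holds because correlations preserve intersection of lines. ∎

## 5. Fundamental cubes are parallelepipeds

The last result links Theorems 1 and 3.

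**Theorem 4.** *Let $\ell,\ell_i,\ell_{ij}\in\mathcal L$ be attached to seven vertices of a cube. Suppose that they meet along edges and are skew along face diagonals. Then, after a symplectic change of coordinates, all seven lie in the chart and*
$$S_{ij}=S_i+S_j-S.$$
*Exactly one line of $\mathbb{RP}^3$ completes them to a fundamental cube. It is the eighth vertex of the parallelepiped,*
$$S_{123}=S_1+S_2+S_3-2S.$$
*There is a correlation exchanging all four pairs of opposite lines of this cube.*

*Proof.* **The line to send to infinity.** Let $i,j,k$ be distinct. The points $p^j,p^k\in\ell$ and $p^j_i,p^k_i\in\ell_i$ are distinct and differ from $p^i=\ell\cap\ell_i$. So the lines $p^jp^j_i$ and $p^kp^k_i$ meet in a point $q^i$ different from all four.

The points $q^i$ and $q^j$ lie on the two diagonals of the quadrilateral $\ell,\ell_i,\ell_{ij},\ell_j$. These diagonals are skew. They are also $\omega$-orthogonal, since each end of one is joined to each end of the other by a line of $\mathcal L$. Hence $q^1,q^2,q^3$ are distinct and pairwise orthogonal. Isotropic subspaces of $\mathbb R^4$ have dimension at most two, so the three points span a line $E\in\mathcal L$. (Doliwa [8] characterises symmetric quadrilateral lattices by a similar collinearity.)

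In the basis of corners of the quadrilateral, every nonzero vector of $E=q^i+q^j$ has nonzero coordinates at two opposite corners. So $E$ is skew to all four sides, and therefore to all seven lines. Move $E$ to $\{u=0\}$ by a symplectic map.

**The faces are parallelograms.** Since the line $p^jp^j_i$ meets $E$, the points $p^j$ and $p^j_i$ have proportional $u$-components. So the symmetric rank-one matrices $S-S_j$ and $S_i-S_{ij}$ have the same kernel and are proportional. Thus opposite edges of each face are parallel. Adjacent edges are not parallel, because $S_i-S_j$ has rank two. Hence $S_{ij}=S_i+S_j-S$.

**The eighth line.** Let $v^k$ span the image of $S-S_k$. In the completed parallelepiped, the four points $p^k,p^k_i,p^k_j,p^k_{ij}$ lie in the plane $\Pi^k=\{v^k\cdot u=0\}$. So the cube is fundamental.

For $u\neq0$ with $v^k\cdot u=0$, the first three of these points are $(u,Su)$, $(u,S_iu)$ and $(u,S_ju)$. The last two differ from the first by nonzero multiples of $(0,v^i)$ and $(0,v^j)$, so the three span $\Pi^k$. Any eighth line giving a fundamental cube must therefore pass through the three distinct points $\Pi^k\cap\ell_{ij}$. This proves uniqueness.

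**The correlation.** Put $C=S+S_{123}$. The map $\sigma(u,w)=(u,Cu-w)$ sends $\ell(X)$ to $\ell(C-X)$, so it acts as the central symmetry of the parallelepiped. Since $\nu$ fixes all eight lines, $\sigma\nu$ is the required correlation. ∎

If the hexagon $\ell_1,\ell_{12},\ell_2,\ell_{23},\ell_3,\ell_{13}$ is in general position, then $\sigma\nu=\kappa$ by uniqueness. So the cube is fundamental if and only if $\ell_{123}=\kappa(\ell)$. The same applies to each pair of opposite vertices, which is [2, Corollary 4.8].
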